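\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Out}{\widetilde{\Delta^n}}
\DeclareMathOperator{\dis}{dis}

\title{Chip-firing sorts all but logarithmically many chips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In labeled chip-firing on $\mathbb{Z}$, two chips on a common vertex may be fired, the lesser moving left and the greater moving right. Hopkins, McConville, and Propp proved that an even number of chips placed at the origin always end up sorted. For an odd number $n$ of chips many permutations can result, and they raised the problem of understanding which. We determine asymptotically both how far from sorted these permutations can be and how many there are. Each becomes increasing after at most $(1+o(1))\log_2 n$ chips are deleted, this bound is attained, and their number is $n^{(1+o(1))\log_2 n}$. The proof rests on an estimate, valid at every moment of the process, for the number of chips on the wrong side of an edge.
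\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

We study the permutations produced by labeled chip-firing on the infinite path~$\mathbb{Z}$. In ordinary chip-firing, investigated on the path by Anderson et al.~\cite{anderson} and on general graphs by Bj\"orner, Lov\'asz, and Shor~\cite{bls} and Dhar~\cite{dhar}, the chips are indistinguishable and the final configuration does not depend on the order of the moves. The labeled version is due to Hopkins, McConville, and Propp~\cite{hmp}. It starts from the configuration $\Delta^n$, in which chips $(1),\ldots,(n)$ sit at the origin. A move selects two chips on one vertex and \emph{fires} them: the lesser steps left and the greater steps right. Play stops when no two chips share a vertex. The main theorem of~\cite{hmp} is that for even $n$ the chips finish in increasing order, whichever moves are made. Klivans and Liscio~\cite{kl} gave a second proof, and the process has since been studied for root systems~\cite{ghmp} and on trees~\cite{mn}.

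For odd $n=2m+1$ the chips finish on the vertices $-m,\ldots,m$, but their order depends on the moves. Here is an example with five chips. In each row, the pair about to be fired is in bold.
\[
\begin{array}{c|c|c|c|c}
-2&-1&0&1&2\\ \hline
 & &1\,\mathbf{2}\,\mathbf{3}\,4\,5& & \\
 &2&\mathbf{1}\,\mathbf{4}\,5&3& \\
 &1\,2&5&\mathbf{3}\,\mathbf{4}& \\
 &1\,2&\mathbf{3}\,\mathbf{5}& &4\\
 &1\,\mathbf{2}\,\mathbf{3}& &5&4\\
2&1&3&5&4
\end{array}
\]
We call a final configuration an \emph{outcome}, and write $\Out$ for the set of outcomes. The \emph{disorder} $\dis(\D)$ of an outcome $\D$ is the least number of chips whose deletion leaves the others in increasing order; this is the Ulam distance from the identity permutation. The outcome $21354$ above has disorder~$2$.

The problem of understanding $\Out$ was raised in~\cite[\S3.2]{hmp}. For $n=1,3,5,7,9$ the number of outcomes is $1,3,12,54,232$; see~\cite{oeis}. Some necessary conditions are known. There are bounds on the position of each chip~\cite{hmp}, and there is a further condition of Dotzel~\cite{dotzel}. An outcome must also become sorted when one more chip is added at the origin and fired. The permutations with this last property were characterized and counted by Ayyer, Hathcock, and Tetali~\cite{aht} (see also~\cite{ab}), and there are superexponentially many of them. Finally, it was conjectured in~\cite{hmp} that an outcome has at most $m$ inversions. That bound, which we neither use nor address, still allows disorder $m$ and exponentially many outcomes.

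Our main result, Theorem~\ref{thm:main}, shows that the truth is much smaller, and finds it asymptotically. As $n\to\infty$ through odd values,
\[
\max_{\D\in\Out}\dis(\D)=(1+o(1))\log_2 n
\qquad\text{and}\qquad
\#\Out=n^{(1+o(1))\log_2 n}.
\]
Thus any number of chips gets sorted up to about $\log_2 n$ exceptions, and the number of outcomes is superpolynomial but far below exponential. We know of no earlier subexponential upper bound or superpolynomial lower bound for $\#\Out$. We do not obtain an exact list of the outcomes.

The base $2$ has the following informal explanation. In sorted order, chip $(n-H)$ lies at distance $H$ from the right end. Early in the process it can be brought to distance about $H/2$ and parked there. Suppose we park several chips in this way, with $H_1>H_2>\cdots>H_r$, fire everything else, and then release them from left to right. The first is dragged back to distance about $(H_1+\cdots+H_r)/2$. So it stays out of place only if, roughly, $H_1>H_2+\cdots+H_r$. The same applies to the later chips, so the numbers $H_i$ must roughly halve at each step. Most of our work goes into showing that no other strategy does better.

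The main result is proved in Section~\ref{sec:main}. In Section~\ref{sec:extensions} we show where on the line the disorder lies, and we state a conjecture.

Logarithms are to base $2$. We write $[a,b]$ for the set of integers from $a$ to $b$, and we put $x_+\coloneqq\max(x,0)$ and $T(a)\coloneqq a(a+1)/2$. We often identify a chip with its label.

\section{Main result} \label{sec:main}

Throughout this section $n=2m+1$. A \emph{run} is a sequence of firings leading from $\Delta^n$ to an outcome. Given a run, $\C_t(k)$ is the position of chip $(k)$ at time $t$, that is, after $t$ firings. The \emph{home} of $(k)$ is its position in sorted order, $h(k)\coloneqq k-m-1$. We take the following facts from~\cite{hmp}; those about unlabeled chips go back to~\cite{anderson,bls}.

\begin{enumerate}[(F1)]
\item (Lemma 4 and Proposition 5.) In a run, each vertex $x\in[-m,m]$ fires exactly $T(m-|x|)$ times and ends with one chip. No other vertex fires.
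\item (Lemma 7.) Reflecting a run about the origin and replacing each label $k$ by $n+1-k$ gives another run, its \emph{dual}.
\item (Lemma 12.) For any $N$, in a configuration reachable from $\Delta^N$, chip $(k)$ lies between $-(N+1-k)/2$ and $k/2$.
\item (Lemma 2 and Proposition 3.) Firing from any finite configuration terminates, and the final set of occupied vertices does not depend on the moves. If we start with one chip on each vertex of $[a+1,b-1]$ and an extra chip on $p\in[a+1,b-1]$, this set is $[a,b]\setminus\{a+b-p\}$.
\end{enumerate}

\subsection{The remaining firings}

Let $u_t(x)$ be the number of firings at $x$ after time $t$, and put $s_t(x)\coloneqq u_t(x)-u_t(x-1)$. We drop the subscript when the time is understood. From time $t$ to the end, the net leftward flow across the edge $\{x-1,x\}$ is $s_t(x)$. Hence, for $x\in[-m+1,m]$,
\begin{equation}\label{eq:count}
\#\{\text{chips to the left of }x\}=m+x-s(x).
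\end{equation}
We first show that $u$ behaves much like a concave function. The starting point is a form of Dhar's observation on forbidden subconfigurations~\cite{dhar}.

\begin{lemma}\label{lem:dhar}
Suppose that in some sequence of firings every edge of $[y,z]$ is crossed by a chip. Then afterwards $[y,z]$ holds at least $z-y$ chips.
\end{lemma}
\begin{proof}
For each edge, the last firing at either endpoint sends a chip across that edge, and this chip does not move again. Different edges give different chips.
\end{proof}

\begin{lemma}\label{lem:slope}
The following hold at every time.
\begin{enumerate}[(a)]
\item $|s(x)|\le 1+2\min(u(x-1),u(x))/\min(m+x,m+1-x)$ for $x\in[-m+1,m]$.
\item If $s(x)\ge2$ then $u(x-1)\ge m+x-1$. If $s(x)\le-2$ then $u(x)\ge m-x$.
\item Let $r\in\mathbb{Z}_{>0}$ and $x_0\in[-m,m]$. If $u(x_0)\ge r(m-x_0)$, then $u(x)\ge r(m-x)-\binom r2$ for all $x\in[x_0,m]$.
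\item Let $I\subseteq[-m,m]$ be an interval of length at most $Bw$ whose vertices are at distance at least $w>0$ from both $m$ and $-m$. Then $\max_I u+w\le e^{2B}(\min_I u+w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that if $s(x)\ge1$ then
\begin{equation}\label{eq:concave}
s(y)\ge\min(s(x)-1,\,m+y)\qquad\text{for }-m<y<x.
\end{equation}
If no chip is left of $y$, then $s(y)=m+y$. Otherwise there is a chip left of $y$ and, by~\eqref{eq:count}, a chip at or right of $x$. All chips began at the origin, so every edge of $[y,x-1]$ has been crossed. This interval holds $x-y-s(x)+s(y)$ chips, and Lemma~\ref{lem:dhar} gives the claim.

Put $\sigma\coloneqq s(x)-1$, so that $\sigma\le m+x-1$ by~\eqref{eq:count}. Since $u(-m)=0$, summing~\eqref{eq:concave} gives
\[
u(x-1)\ge\sum_{i=1}^{m+x-1}\min(\sigma,i)\ge\sigma(m+x)/2 .
\]
This proves (a) and (b) for positive $s(x)$. The negative case is dual.

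Part (c) is clear if $s(y)\ge-r$ for all $x_0<y\le x$. Otherwise the dual of~\eqref{eq:concave} gives $-s(y)\ge\min(r,m+1-y)$ for all $x<y\le m$, and we sum over these $y$.

For (d), part (a) shows that $u+w$ changes by a factor of at most $1+2/w$ along each edge of $I$.
\end{proof}

\subsection{Marked chips}

As in~\cite{hmp}, we learn about a few chips by watching all the others. Fix an integer $\kappa$. For a set $Y$ of chips, which we call \emph{marked}, define
\[
f_t(x)\coloneqq\kappa x-u_t(x)-\sum_{y\in Y}(x-\C_t(y))_+,
\qquad
F_t(Y)\coloneqq\max_{x\in[-m,m]}f_t(x).
\]
These depend on $Y$ only through the multiset of positions of its chips.

\begin{lemma}\label{lem:potential}
If the firing after time $t$ sends a marked chip right and an unmarked chip left, then $F_{t+1}(Y)\le F_t(Y)+1$. Otherwise $F_{t+1}(Y)\le F_t(Y)$.
\end{lemma}
\begin{proof}
Consider the sum of $(x-\C_t(y))_+$ over all chips. It goes up by one when $x$ fires, is unchanged by other firings, and ends at $T(m+x)$. So it equals $T(m+x)-u_t(x)$, and
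\[
f_t(x)=\kappa x-T(m+x)+\sum_{y\notin Y}(x-\C_t(y))_+ .
\]
This settles every case except the firing of two unmarked chips, say at $z$. That firing raises $f(z)$ by one and changes no other value. Beforehand, $f(z-1)-2f(z)+f(z+1)$ is one less than the number of unmarked chips at $z$, hence positive. So the integer $f(z)$ was strictly below the maximum.
\end{proof}

Given $Y$ at time $t$ and an earlier time $t'$, we \emph{trace} the marks backward from $t$ to $t'$. Marks stay on their chips, with one exception: when we undo a firing that sent a marked chip right and an unmarked chip left, we transfer the mark to the latter. We call this an \emph{exchange}. It moves a mark to a smaller label. The two chips shared a vertex before the firing, so if $Y'$ is the marked set at time $t'$, Lemma~\ref{lem:potential} gives
\begin{equation}\label{eq:trace}
F_t(Y)\le F_{t'}(Y')+\#\{\text{exchanges}\}.
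\end{equation}
Tracing all the way back to time $0$ gives a first, crude estimate.

\begin{lemma}\label{lem:crude}
Let $Y$ be a set of $2\kappa$ chips with labels at most $K$. At every time, and for every $x\in[-m,m]$,
\[
u(x)+\sum_{y\in Y}(x-\C(y))_+\ \ge\ \kappa(m+x-2K-\kappa).
\]
Dually, if $2\kappa$ of the $H$ largest chips lie at or left of $x$, then $u(x)\ge\kappa(m-x-2H-\kappa)$.
\end{lemma}
\begin{proof}
There are at most $2\kappa K$ exchanges. At time $0$, writing $d\coloneqq m-|x|$, we have
\[
f_0(x)=-\kappa|x|-T(d)=-\kappa m+\kappa d-T(d)\le-\kappa m+\kappa^2 .
\]
Now apply~\eqref{eq:trace}.
\end{proof}

\subsection{Few chips are on the wrong side of an edge}

Fix a \emph{threshold} $k\in[1,n-1]$, and write $h\coloneqq h(k)$ and $\delta(k)\coloneqq\min(k,n-k)$. Call a chip \emph{small} if its label is at most $k$, and \emph{large} otherwise. Let $\phi(z)$ be the number of small chips at or right of $z$, and let $\psi(z)$ be the number of large chips left of $z$. Then~\eqref{eq:count} becomes
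\begin{equation}\label{eq:phipsi}
\phi(z)+z-h-1=\psi(z)+s(z).
\end{equation}
The numbers $\phi(h+1)$ and $\psi(h+1)$ count the chips on the wrong side of the edge $\{h,h+1\}$. The next result is the key estimate of the paper.

\begin{prop}\label{prop:cut}
For every $S\in\mathbb{Z}_{>0}$ there is an integer $Q=Q(S)$, independent of $n$, $k$, and the run, with the following property. At any time when
\[
\min(u(h),u(h+1))\le S\delta(k),
\]
both $\phi(h+1)$ and $\psi(h+1)$ are at most $Q$.
\end{prop}
\begin{proof}
Call the given time $\tau_0$. By~\eqref{eq:phipsi} and Lemma~\ref{lem:slope}(a), the two numbers differ by at most $2S+1$, so it is enough to bound one of them. By duality assume $k>m$, and put $H\coloneqq n-k=m-h=\delta(k)$. Since $\psi\le H$, we may assume that $H$ is large in terms of $S$.

Set
\[
a\coloneqq\max(m-4H,\,-\lfloor H/2\rfloor),\qquad I\coloneqq[\,a-\lfloor H/4\rfloor,\ m-\lfloor H/4\rfloor\,].
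\]
Then $a\le h$. The interval $I$ contains $h$ and $h+1$, has length at most $4H$, and is at distance at least $H/5$ from $\pm m$. By Lemma~\ref{lem:slope}(d) there is an absolute constant $B\geq 1$ such that $\max_Iu+H\le B(\min_Iu+H)$ at all times.

We also have, at all times,
\begin{equation}\label{eq:wall}
\psi(a)+s(a)\le2+6u(a)/H .
\end{equation}
Indeed, $s(a)\le1+4u(a)/H$ by Lemma~\ref{lem:slope}(a). If $a=-\lfloor H/2\rfloor$, then $\psi(a)=0$ by (F3). If $a=m-4H$, then Lemma~\ref{lem:crude} with $\kappa=\lfloor\psi(a)/2\rfloor\le H$ gives $u(a)\ge\kappa H$.

Put $q_0\coloneqq S$, and for $j=1,\ldots,1000$ let $q_j$ be the least even integer with $q_j\ge100B(q_{j-1}+1)$. Let $\tau_j$ be the last time at which $\min_Iu\ge q_jH$. It exists because $u_0\ge H^2/50$ on $I$. Then $\tau_j<\tau_{j-1}$, and
\begin{equation}\label{eq:times}
\min_I u_{\tau_j}=q_jH,\qquad \max_I u_{\tau_{j-1}}\le q_jH/100 .
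\end{equation}
From now on we consider only times at least $\tau_{1000}$. At such times~\eqref{eq:wall} gives $\psi(a)+s(a)\le G$, where $G$ depends only on $S$.

At any time, list the positions of the small chips as $x_1\ge\cdots\ge x_k$. We call the index $i$ a \emph{rank}, and we call $\ell_i\coloneqq x_i+i-h-1$ its \emph{lag}. If $x_i\ge a$, then $i\le\phi(a)$. By~\eqref{eq:phipsi} we have $\phi(a)\le G+3H+1\le 4H$, and we obtain
\begin{equation}\label{eq:lagbounds}
\ell_i\le G\ \text{ if }x_i=a,
\qquad
i+\ell_i\le9H\ \text{ if }x_i\ge a .
\end{equation}
We now show that a rank with a large lag forces $i+\ell_i$ to grow as we go back in time.

\begin{lemma}\label{lem:progress}
Let $j\in[1,1000]$ and $q\coloneqq q_j$. Suppose that at time $\tau_{j-1}$ a rank $i\ge q$ has position $x>a$ and lag $\ell\ge G+2q$. Then at time $\tau_j$ some rank $i'>i-q$ has position $x'>a$ and lag $\ell'>\ell-2q$, and satisfies $i'+\ell'\ge i+\ell+H/100$.
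\end{lemma}
\begin{proof}
At time $\tau_{j-1}$ mark the $q$ ranks $i-q+1,\ldots,i$. Their positions are at least $x$, and their lags exceed $\ell-q$. We carry the marks back to time $\tau_j$ by a rule adapted to ranks.

Consider a firing at $z$, and suppose that just before it the small chips on $z$ have ranks $b+1,\ldots,b+p$. With ties broken suitably, these chips have the same ranks just after it. A small chip sent right has rank $b+1$, and a small chip sent left has rank $b+p$. No other rank changes position. If $c$ of these $p$ ranks are marked after the firing, we mark the $c$ largest of them before it, and we keep all other marks.

Going backward, every marked rank therefore stays above $i-q$, and the sum of the marked ranks never decreases. The sum increases whenever the firing sent a marked chip right and an unmarked chip left. Take $\kappa\coloneqq q/2$. Lemma~\ref{lem:potential} gives
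\begin{equation}\label{eq:ranktrace}
F_{\tau_{j-1}}\le F_{\tau_j}+(\text{total increase in the sum of the marked ranks}),
\end{equation}
where each $F$ refers to the chips marked at that time.

We claim that the following holds throughout:
\begin{equation}\label{eq:invariant}
\text{for each integer $v\ge0$, at most $v$ marked ranks have lag at most $\ell-2q+v$.}
\end{equation}
It holds at time $\tau_{j-1}$. Consider the firing above, and shift all lags by a constant so that before the firing the $p$ ranks have lags $1,\ldots,p$. If at most one small chip is fired, no lag is larger after the firing than before, so going backward only raises the marked lags.

If two small chips are fired, then the firing turns lag $1$ into $2$ and lag $p$ into $p-1$. When $p=2$ or $c<p$, the $c$ largest of the $p$ lags before the firing are termwise at least the $c$ largest after it, and again~\eqref{eq:invariant} is preserved. When $c=p\ge3$, the only count that rises going backward is the number of marked lags at most $1$, and it rises by one. After the firing, at least two marked lags equal $2$. So the new count is less than the number of marked lags at most $2$ after the firing, and~\eqref{eq:invariant} is preserved in this case too.

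By~\eqref{eq:invariant} with $v=0$, all marked lags exceed $\ell-2q\ge G$. So by~\eqref{eq:lagbounds} no marked chip is ever at $a$. Marks move at most one vertex at a time, so they all stay right of $a$.

It remains to find a marked rank at time $\tau_j$ with $i'+\ell'\ge i+\ell+H/100$. Suppose there is none. Since $\ell'>\ell-2q$ and $i'>i-q$, every marked rank at time $\tau_j$ then has
\[
i'<i+H/100+2q,\qquad x'<x+H/100+2q .
\]
As $H$ is large, the last term in~\eqref{eq:ranktrace} is at most $qH/50$, and all marked positions at time $\tau_j$ are at most $x+H/50$. Hence for every $z$,
\[
f_{\tau_j}(z)\le\kappa z-u_{\tau_j}(z)-q(z-x)_++\frac{qH}{50}
=\kappa x-\kappa|z-x|-u_{\tau_j}(z)+\frac{qH}{50}.
\]
We have $a<x\le k/2$ by (F3). So if $|z-x|\le H/5$, then $z\in I$ and $u_{\tau_j}(z)\ge qH$. Otherwise $\kappa|z-x|\ge qH/10$. Thus $F_{\tau_j}\le\kappa x-qH/10+qH/50$.

On the other hand, $F_{\tau_{j-1}}\ge f_{\tau_{j-1}}(x)\ge\kappa x-qH/100$ by~\eqref{eq:times}. These bounds contradict~\eqref{eq:ranktrace}.
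\end{proof}

Suppose that $\phi(h+1)\ge G+2(q_1+\cdots+q_{1000})$ at time $\tau_0$. The rank $i=\phi(h+1)$ has position greater than $h\ge a$ and lag at least $i$. So we can apply Lemma~\ref{lem:progress} for $j=1,\ldots,1000$ in turn. We arrive at a rank $i'$ with $x'>a$ and $i'+\ell'\ge10H$, contrary to~\eqref{eq:lagbounds}.
\end{proof}

\subsection{Late chips are far apart}

Say that chip $(k)$ is \emph{$M$-late} at time $t$ if $\C_t(k)\ge h(k)+M$. Proposition~\ref{prop:cut} implies that a mark placed on a late chip is rarely exchanged.

\begin{lemma}\label{lem:few}
Suppose that, for the threshold $k$, we have $\phi(h+1)\le Q$ from time $t'$ on, where $Q\geq 1$. Suppose that $(k)$ is $(Q+2)^2$-late at a time $t\ge t'$. Then in any trace from $t$ back to $t'$, a mark that starts on $(k)$ is exchanged fewer than $Q$ times.
\end{lemma}
\begin{proof}
We first show that if $b\ge h$, and a small chip $(y)$ is at or left of $b$ at some time at least $t'$, then it never afterwards lies right of $b+Q$. Taking $z=\C(y)$, this follows once we know that at all later times
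\[
z+\phi(z)\le b+1+Q\qquad\text{whenever }b<z\le\C(y).
\]
For $z=b+1$ this holds by hypothesis. For larger $z$ we use induction on time. The statement for $z$ can become false only if a small chip moves from $z-1$ to $z$, which requires firing two small chips at $z-1$. In that case the new value of $z+\phi(z)$ is at most the old value of $(z-1)+\phi(z-1)$, to which the induction hypothesis applies.

Now suppose the mark is exchanged $Q$ times, visiting the chips $k=y_0>y_1>\cdots>y_Q$. Let $p_0\coloneqq\C_t(k)$, and let $p_i$ be the vertex of the firing at which the mark passes from $y_{i-1}$ to $y_i$. Chip $y_{i-1}$ is at $p_i$ and later at $p_{i-1}$, so $p_{i-1}\le\max(p_i,h)+Q$. By induction,
\[
p_i\ge h+(Q+2)^2-iQ>h+Q\qquad\text{for all }i\le Q.
\]
By the first paragraph, all $Q+1$ of these chips were right of $h$ at time $t'$. This is a contradiction.
\end{proof}

We can now make the halving described in Section~\ref{sec:intro} precise.

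\begin{prop}\label{prop:spacing}
Let $\lambda\in\mathbb{Z}_{>0}$ and $\Lambda\coloneqq2^\lambda$. There is an integer $M$, depending only on $\lambda$, such that the following holds for every $J\geq 1$ and every $A$ that is large enough in terms of $\lambda$ and $J$. Let $t$ be a time at which $u_t(x)\le J$ for all $|x|\le m-J$. Among the chips $(k)$ that are $M$-late at time $t$,
\begin{enumerate}[(a)]
\item at most $\lambda+3$ satisfy $k\ge m/10$ and $A\le n-k\le\Lambda A$;
\item at most $3$ satisfy $k\le m/10$ and $A\le k\le\Lambda A$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y$ consist of chips $k_1<\cdots<k_r$ of the kind in question, where $2\le r\le\lambda+4$ in case (a) and $r=4$ in case (b). Put $H_i\coloneqq n-k_i$. We begin by choosing an earlier time $t'$.

In case (a), let $x_0\coloneqq h(k_1)-\lceil H_1/40\rceil$, and let $t'$ be the last time at which $u(x_0)\ge r(m-x_0)$. Since $k_i\ge H_i/20$, we have $\delta(k_i)\ge H_1/(20\Lambda)$. The interval $[x_0,h(k_r)]$ has length at most $2H_1$, and it is at distance at least $H_1/(50\Lambda)$ from $\pm m$.

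In case (b), let $x_0\coloneqq-m+5k_4$, and let $t'$ be the last time at which $u(x_0)\ge m+x_0$. Here $\delta(k_i)\ge k_1$. The interval $[h(k_1),x_0]$ has length at most $5\Lambda k_1$, and it is at distance at least $k_1/2$ from $\pm m$.

In both cases, since $A$ is large, $t'$ exists by (F1), and $t'<t$. The inequality defining $t'$ is an equality at time $t'$. So Lemma~\ref{lem:slope}(d) gives $u_{t'}(h(k_i))\le S\delta(k_i)$ for all $i$, where $S$ depends only on $\lambda$. Set $Q\coloneqq Q(S)$ and $M\coloneqq(Q+2)^2$.

Trace $Y$ back to a set $Y'$ at time $t'$, and take $\kappa=1$. By Proposition~\ref{prop:cut} and Lemma~\ref{lem:few}, there are at most $rQ$ exchanges. At time $t$ all of $Y$ lies right of $h(k_1)$, so $f_t(h(k_1))\ge h(k_1)-J$. Therefore~\eqref{eq:trace} gives
\begin{equation}\label{eq:lower}
F_{t'}(Y')\ge h(k_1)-J-rQ .
\end{equation}

Consider case (b). For $x\le x_0$, the dual of Lemma~\ref{lem:slope}(c) gives $u_{t'}(x)\ge m+x$, so $f_{t'}(x)\le-m$. For $x\ge x_0$, Lemma~\ref{lem:crude} applied to the four chips of $Y'$ gives
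\[
f_{t'}(x)\le x-2(m+x-2k_4-2)\le-m .
\]
So $F_{t'}(Y')\le-m$. This contradicts~\eqref{eq:lower}, because $h(k_1)\ge-m-1+A$.

Now consider case (a). For $x<x_0$ we have $f_{t'}(x)\le x$, which is less than the right side of~\eqref{eq:lower}. So the maximum is attained at some $x\ge x_0$. The mark that started on $(k_i)$ is on a chip with label at most $k_i$, and by (F3) its position is at most $k_i/2=m-(H_i-1)/2$. Together with Lemma~\ref{lem:slope}(c), this gives
\[
f_{t'}(x)\le x-r(m-x)+\binom r2-\sum_{i=1}^r\Big(x-\frac{k_i}{2}\Big)\le m+\frac{r^2}{2}-\frac12\sum_{i=1}^rH_i .
\]
Comparing with~\eqref{eq:lower}, where $h(k_1)=m-H_1$, we conclude that
\begin{equation}\label{eq:super}
H_2+\cdots+H_r\le H_1+E,
\end{equation}
where $E$ depends only on $\lambda$ and $J$.

Finally, suppose $r=\lambda+4$, and let $\Sigma_i\coloneqq H_i+\cdots+H_r$. Applying~\eqref{eq:super} to the chips $k_i,\ldots,k_r$ gives $\Sigma_i-E\ge2(\Sigma_{i+1}-E)$. Hence, for $A\ge2E$,
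\[
H_1\ge\Sigma_2-E\ge2^{\lambda+2}(H_r-E)\ge2\Lambda A,
\]
which is impossible.
\end{proof}

\subsection{The last rounds}

A chip that ends out of order need not be very late at the end. We will see that, with boundedly many exceptions, it was late shortly before the end, either in the run or in its dual. The reason is that the last firings act like passes of bubble sort~\cite[\S5.2.2]{knuth}. Similar structure is exploited in~\cite{kl} and~\cite{aht}.

Fix $J\ge1$, assume $m>J$, and call a vertex $x$ \emph{central} if $|x|\le m-J$.

\begin{lemma}\label{lem:rounds}
Every run can be reordered, without changing its outcome, so that there are times $t_J<\cdots<t_1<t_0$, with $t_0$ the end of the run, such that $u_{t_j}(x)=j$ for all central $x$.
\end{lemma}
\begin{proof}
For $j\in[1,J]$, let $W_j$ consist of the following firings: the last $j$ firings at each central vertex; the firings right of $m-J$ that follow the $j$th last firing at $m-J$; and the firings left of $-(m-J)$ that follow the $j$th last firing at $-(m-J)$. Then $W_1\subseteq\cdots\subseteq W_J$.

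We claim that a firing which follows a member of $W_j$, at the same or an adjacent vertex, is also in $W_j$. This is immediate from the definition unless the two firings are at adjacent central vertices $x$ and $x'$. In that case a failure would give a time with $u(x)\le j-1$ and $u(x')\ge j+1$. By Lemma~\ref{lem:slope}(b) we would then have $u(x)\ge m-|x|\ge J$, a contradiction.

Now perform first the firings outside $W_J$, then those of $W_J\setminus W_{J-1}$, and so on down to $W_1$, keeping the original order within each group. By the claim, this changes only the relative order of firings at distance at least two. Such firings commute.
\end{proof}

Take a run of this form, and call the firings between $t_j$ and $t_{j-1}$ \emph{round $j$}. By~\eqref{eq:count}, at time $t_j$ each vertex with $|x|<m-J$ holds exactly one chip. In round $j$ each central vertex fires once, and a vertex with $|x|<m-J$ cannot fire before both of its neighbors. So there is a central vertex $z_j$ such that the central vertices up to $z_j$ fire from left to right, and those down to $z_j$ fire from right to left.

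Call $(k)$ \emph{ordinary} if $2J+4<k<n-2J-3$ and, for every $j$, chip $(k)$ is not on $z_j$ when $z_j$ fires in round $j$. If $k$ is in this range, then by (F3), chip $(k)$ and all larger chips stay right of $-(m-J-1)$, while $(k)$ and all smaller chips stay left of $m-J-1$. When $|z_j|<m-J$, there are three chips on $z_j$ as it fires. So at most $7J+8$ chips are not ordinary.

For an ordinary chip $(k)$, let $L_j$ be the number of larger chips to its left at time $t_j$, and let $R_j$ be the number of smaller chips to its right. By~\eqref{eq:count},
\begin{equation}\label{eq:LR}
\C_{t_j}(k)=h(k)+L_j-R_j .
\end{equation}

\begin{lemma}\label{lem:bubble}
For an ordinary chip and $j\in[1,J]$, we have $L_j\ge L_{j-1}$ and $R_j\ge R_{j-1}$. If moreover $L_j\ge1$ and $\C_{t_j}(k)<z_j$, then $L_j=L_{j-1}+1$.
\end{lemma}
\begin{proof}
Let $x\coloneqq\C_{t_j}(k)$, so that $x\neq z_j$. Suppose $x<z_j$. Each vertex strictly between $-(m-J)$ and $z_j$ fires its own chip together with the chip received from the left, and passes the larger one on to the right.

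If $L_j\ge1$, then the chip that arrives at $x$ is larger than $(k)$, and $(k)$ moves to $x-1$. The set of chips left of $(k)$ loses that one larger chip and is otherwise unchanged.

If $L_j=0$, then $(k)$ is carried to the right until it meets a larger chip, and then it steps back. This happens before $z_j$, because $(k)$ is ordinary. It has overtaken only smaller chips.

The case $x>z_j$ is dual.
\end{proof}

\subsection{Parking chips}

For the lower bounds we carry out the strategy sketched in Section~\ref{sec:intro}.

\begin{prop}\label{prop:park}
Let $H_1>\cdots>H_r$ and $d_1,\ldots,d_r$ be positive integers such that $H_1\le m/2$, $H_r\ge10r$, $d_1+\cdots+d_r<m$, and
\[
H_i\le2d_i-4r\quad(1\le i\le r),\qquad 2d_{i+1}+1<H_i\quad(1\le i<r).
\]
Put $k_i\coloneqq n-H_i$ and $g_i\coloneqq m-(d_i+\cdots+d_r)+\binom{r-i}{2}$. Then there is an outcome in which, for every $i$, chip $(k_i)$ lies at or right of $g_i$, and the chip on $g_i$ has label at most $k_i$.
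\end{prop}
\begin{proof}
Put $p_i\coloneqq m-d_i$. We first bring each $(k_i)$ in turn to $p_i$ and \emph{park} it there, which means that we ignore it until further notice. In phase $i$ the \emph{active} chips are the unparked chips with labels at most $k_i$, and only these are fired. At the end of the phase the active chips will be on distinct vertices. All firings up to then are legal from $\Delta^{k_i}$, so by (F3) these vertices lie between $-k_i/2$ and $k_i/2$. Note that $k_i/2<p_{i+1}$.

At the start of phase $i$, therefore, all active chips are left of $p_i$, and only the origin can hold more than one. We fire active chips, subject to one rule: if $(k_i)$ shares its vertex with another active chip, we fire $(k_i)$ next. As the largest active chip, it moves right. No chip can pass it, and the active chips to its right do not move. So no active chip reaches $p_i$ before $(k_i)$ does.

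If $(k_i)$ never reached $p_i$, we would end with $k_i-i+1\ge m$ active chips on distinct vertices left of $p_i$. Firing preserves the sum of all positions, so their positions would sum to $-(p_1+\cdots+p_{i-1})\ge-rm$. The largest position would then be at least
\[
(k_i-i)/2-r\ \ge\ k_i/2-2r\ \ge\ p_i,
\]
a contradiction. So $(k_i)$ reaches $p_i$. We park it, and fire the other active chips until they are on distinct vertices.

After phase $r$, fire all $n-r$ unparked chips until they are on distinct vertices. Their positions sum to $-(p_1+\cdots+p_r)$, so the same averaging shows that they now extend at least $m-2r>k_r/2$ from the origin in both directions. The vertices that fired in this last phase form an interval containing the origin. Hence every edge between the two extreme chips was crossed in this phase, and by Lemma~\ref{lem:dhar} the occupied vertices form an interval with at most one gap. Such a set is determined by its size and its sum. The set $[-m,m-r+1]\setminus\{g_1\}$ has the right size and sum, so it is the occupied set.

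Now release $(k_1),\ldots,(k_r)$ in this order, firing as long as possible after each release. We have $g_i<p_i\le m-r+i$ for $i<r$, and $g_r=p_r$. Suppose that just before $(k_i)$ is released the unparked chips occupy $[-m,m-r+i]\setminus\{g_i\}$. If $i=r$, then $(k_r)$ fills the gap and we are done. If $i<r$, we first fire at $p_i,p_i-1,\ldots,g_i+1$. This puts a chip with label at most $k_i$ on $g_i$. We then finish in any way. By (F4), only vertices right of $g_i$ fire, and the unparked chips end on $[-m,m-r+i+1]$ with a gap at
\[
g_i+(m-r+i+1)-p_i=g_{i+1}>g_i .
\]
Thus from the release of $(k_i)$ onward only vertices right of $g_i$ fire, and both assertions follow.
\end{proof}

\subsection{The main theorem}

We now combine these results.

\begin{thm}\label{thm:main}
As $n\to\infty$ through odd values,
\[
\max_{\D\in\Out}\dis(\D)=(1+o(1))\log_2 n
\qquad\text{and}\qquad
\#\Out=n^{(1+o(1))\log_2 n}.
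\]
\end{thm}
\begin{proof}
\emph{Upper bounds.} Fix $\lambda\in\mathbb{Z}_{>0}$ and put $\Lambda\coloneqq2^\lambda$. Implied constants may depend on $\lambda$. Take $M$ from Proposition~\ref{prop:spacing}, and put $Q_1\coloneqq Q(1)$ and $J\coloneqq2(M+Q_1+1)$.

Let $\D$ be an outcome, reached by a run as in Lemma~\ref{lem:rounds}. Choose $z\in\{z_1,\ldots,z_J\}$ such that $z_j\ge z$ for at least half of the rounds and $z_j\le z$ for at least half. Passing to the dual run if necessary, we assume $z\ge0$. This preserves disorder, and costs at most a factor of $2$ in the count.

Let $P$ be the set of chips that end left of $z$ with a larger chip to their left. Let $P^*$ be the set of chips that end right of $z$ with a smaller chip to their right. Let $X$ consist of $P$, $P^*$, the chip on $z$, and the chips that end on the opposite side of the edge $\{z,z+1\}$ from their homes. Deleting $X$ from $\D$ leaves an increasing sequence. By Proposition~\ref{prop:cut} at the final time, $X$ has at most $2Q_1+1$ elements outside $P\cup P^*$.

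All but $O(1)$ chips $(k)\in P$ are ordinary and have $\D(k)\le z-J$. Consider such a chip. We claim that $L_J\ge J/2$. If not, then Lemma~\ref{lem:bubble} and~\eqref{eq:LR} show that $\C_{t_j}(k)<z$ for all $j$. Since $L_j\ge L_0\ge1$, we then have $L_j=L_{j-1}+1$ in each round with $z_j\ge z$, and so $L_J>J/2$ after all.

At time $t_J$ we have $u(h(k))=J\le\delta(k)$, so Proposition~\ref{prop:cut} applies to the threshold $k$ with $S=1$. As $L_J>Q_1$, chip $(k)$ must be right of its home at that time. Hence $R_0\le R_J\le Q_1$. By~\eqref{eq:LR},
\begin{equation}\label{eq:late}
(k)\text{ is $M$-late at time }t_J,\qquad\text{and}\qquad\D(k)\ge h(k)-Q_1 .
\end{equation}

Dually, for all but $O(1)$ chips $(k)\in P^*$, the chip $(n+1-k)$ is $M$-late at time $t_J$ in the dual run, and $h(k)\ge\D(k)-Q_1\ge z+J-Q_1>0$. In particular, $n+1-k\le m$.

We now apply Proposition~\ref{prop:spacing} at time $t_J$, with $A=\Lambda^i$ for $0\le i\le(\log n)/\lambda$. The values of $i$ for which $A$ is not large enough concern only $O(1)$ chips, and we set these aside. Among the other chips, call those of $P$ that satisfy~\eqref{eq:late} and $k\ge m/10$ \emph{principal}. By part (a), for each $i$ at most $\lambda+3$ principal chips have $\Lambda^i\le n-k<\Lambda^{i+1}$.

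By part (b), $P$ contains at most $3(\log n)/\lambda+O(1)$ other chips. The same bound holds for $P^*$: in the dual run we use part (b) for the labels up to $m/10$, and part (a) with $A=m$ for the labels between $m/10$ and $m$. Therefore
\[
\dis(\D)\le\#X\le(1+9/\lambda)\log n+O(1).
\]

The outcome $\D$ is determined by the labels and positions of the chips in $X$. By~\eqref{eq:late}, a principal chip with $n-k<\Lambda^{i+1}$ has $O(\Lambda^i)$ possible labels and $O(\Lambda^i)$ possible positions. Every other chip of $X$ has at most $n^2$ possibilities. So
\begin{align*}
\log\#\Out&\le(\lambda+3)\sum_{0\le i\le(\log n)/\lambda}\big(2\lambda i+O(1)\big)+\frac{12}{\lambda}(\log n)^2+O(\log n)\\
&=(1+15/\lambda)(\log n)^2+O(\log n).
\end{align*}
Since $\lambda$ is arbitrary, both upper bounds follow.

\emph{Lower bounds.} Fix $0<\varepsilon<1$, and put $\rho\coloneqq2+\varepsilon$, $\eta\coloneqq\varepsilon/10$, and $A_i\coloneqq m\rho^{-i}/4$. Let $r$ be the largest integer with $A_r\ge(\log n)^2$, so that $r=(1+o(1))\log n/\log\rho$. For $i\in[1,r]$ choose any integers with
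\[
A_i\le d_i\le(1+\eta)A_i,\qquad(2-2\eta)A_i\le H_i\le(2-\eta)A_i .
\]
Since $\rho/(\rho-1)\le2-5\eta$, we have $d_i+\cdots+d_r\le(2-3\eta)A_i$. For large $n$, all the hypotheses of Proposition~\ref{prop:park} hold, and
\[
g_i-h(k_i)\ge H_i-(d_i+\cdots+d_r)\ge\eta(\log n)^2 .
\]
So in the resulting outcome $\D$, each chip $(k_i)$, and the chip on each $g_i$, lies at least $\eta(\log n)^2$ from its home.

Delete $\dis(\D)$ chips so as to leave an increasing sequence. Every remaining chip is within $\dis(\D)$ of its home, and $\dis(\D)\le2\log n$ for large $n$ by the upper bound. Hence the chips $(k_i)$, and the chips on the vertices $g_i$, are all among those deleted. In particular $\dis(\D)\ge r$.

The sets $\{k_i\}$ and $\{g_i\}$ determine the numbers $H_i$ and $d_i$. They are subsets of the labels and of the positions of the deleted chips, so a given outcome arises from at most $4^{2\log n}=n^4$ of our choices. Thus
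\[
\log\#\Out\ge2\sum_{i=1}^r\log(\eta A_i/2)-4\log n=(1+o(1))\frac{(\log n)^2}{\log\rho}.
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Extensions} \label{sec:extensions}

\subsection{Where the disorder lies}

The proof of Theorem~\ref{thm:main} also shows that the misplaced chips accumulate near the ends of the interval, and essentially near only one end.

\begin{cor}\label{cor:bulk}
There is an absolute constant $C$ such that the following hold for all outcomes of $\Delta^{2m+1}$.
\begin{enumerate}[(a)]
\item For $0<\varepsilon\le1/2$, the chips on the vertices $|x|\le(1-\varepsilon)m$ become increasing after at most $C\log(1/\varepsilon)$ of them are deleted.
\item For at least one of the halves $[-m,0]$ and $[0,m]$, the chips on it become increasing after $o(\log m)$ of them are deleted, uniformly in the outcome.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition~\ref{prop:cut}, any interval holds at most $2Q_1$ chips whose homes lie outside it. So it suffices to count the chips of the set $X$ whose homes lie inside it.

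For (a), take $\lambda=1$. These chips have $\delta(k)\ge\varepsilon m$, so they involve only $O(\log(1/\varepsilon))$ of the values $A=\Lambda^i$.

For (b), assume $z\ge0$ as before. Only $O(1)$ principal chips have their homes in $[-m,0]$. The other chips of $X$ number at most $6(\log n)/\lambda+O(1)$, and $\lambda$ is arbitrary.
\end{proof}

\subsection{Sharper estimates}

Apart from its error term, inequality~\eqref{eq:super} is the condition that defines non-squashing partitions. These are equinumerous with partitions into powers of two~\cite{ss}, whose asymptotics were found by de Bruijn~\cite{debruijn}. This analogy, together with a count of the parameters in Proposition~\ref{prop:park}, suggests the following refinement, which we have not proved.

\begin{conj}
For odd $n$, we have $\log\#\Out=(\log n-\log\log n)^2+O(\log n)$.
\end{conj}

An exact description of $\Out$ would require exact versions of Proposition~\ref{prop:cut} and of~\eqref{eq:super}. Our constants are far too large for this, and we have made no attempt to optimize them.

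\subsection{Other graphs and other types}

Proposition~\ref{prop:cut} uses little beyond the near-concavity of $u$ and the position bounds (F3). It is natural to ask whether it has analogs for the paths with loops and parallel edges studied in~\cite{hmp,kl}, and for central-firing from the origin in the other classical root systems~\cite{ghmp}. In the cases where those processes are not confluent, is the number of outcomes always at most quasi-polynomial in the number of chips?

\end{document}
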